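\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, array, booktabs, longtable, fullpage, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{que}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\G}{\Gamma}
\newcommand{\val}{v}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}[3]{\mbox{#1: $#2$ \textbf{(#3)}}}
\newcolumntype{L}{>{\raggedright\arraybackslash}p{0.84\textwidth}}

\begin{document}

\title{Congruence Numbers and the Character Ring of the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the order of the monster, including its exponents at $2$ and $3$, is the congruence number of the $j$-function among the Hauptmoduls of monstrous moonshine, and we express the congruence numbers of all these Hauptmoduls in terms of centraliser orders. More generally, we prove that the head characters generate the ring of all rational-valued virtual characters of the monster that are constant on elements of order $27$.
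\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The monster $\MM$, constructed by Griess \cite{Gri}, has order
\begin{gather}\label{eqn:ord}
\#\MM = 2^{46} \cdot 3^{20}\cdot 5^9 \cdot 7^6\cdot 11^2\cdot 13^3 \cdot 17 \cdot 19 \cdot 23 \cdot 29 \cdot 31\cdot 41\cdot 47\cdot 59\cdot 71.
\end{gather}
Its connection with modular functions began in 1975, when Ogg \cite{Ogg} recognised the primes in (\ref{eqn:ord}) as those for which $\G_0(p)^+$ has genus zero. In 1979 Conway and Norton \cite{CN} attached to each $g\in\MM$ a group $\G_g$ of genus zero, with normalised Hauptmodul
\begin{gather}
T_g(\tau)=q^{-1}+\sum_{n\geq1}H_n(g)q^n,\qquad q=e^{2\pi i\tau},
\end{gather}
and conjectured that the $H_n$ are characters of $\MM$. These are the \emph{head characters}. Borcherds \cite{Bor} proved that they are afforded by the moonshine module of Frenkel, Lepowsky and Meurman \cite{FLM}. There are $171$ distinct series $T_g$, and we write $\TT$ for the set of them. Conway, McKay and Sebbar \cite{CMS} characterised the groups $\G_g$ intrinsically, so $\TT$ can be defined without reference to the monster.

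Characters of a finite group satisfy many congruences, and so the members of $\TT$ do too. Following Thompson \cite{Tho}, Atkin, Fong and Smith (see \cite{Smi}) checked these congruences directly, in the first proof that the $H_n$ are characters. Later work went from the modular functions back to the group. Norton \cite{Nor}, assuming a strong form of generalised moonshine, and Carnahan \cite{Car}, using vertex algebras, derived sharp upper bounds for various exponents in (\ref{eqn:ord}). Congruences among Hauptmoduls were used to constrain groups that admit moonshine in \cite{DGVV} and \cite[\S~5]{CMT}.

Recently Duncan and Swisher \cite{DS} gave an exact formula for most of the exponents. Let $J_N$ and $J_{N+}$ be the normalised Hauptmoduls for $\G_0(N)$ and $\G_0(N)^+$, each taken to be zero when the genus is positive. Let $c_n(f)$ be the coefficient of $q^n$ in $f$, and let $\val_p(f)$ be the least $p$-adic valuation of a coefficient. They proved that
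\begin{gather}\label{eqn:DS}
\val_p(\#\MM)=\val_p(J_1-J_{p+})+\val_p(J_1-J_p)+\val_p(J_1-J_{p^2})\qquad\text{for }p>3.
\end{gather}
For $p=2$ and $p=3$ the right-hand side is $36$ and $18$ rather than $46$ and $20$, and they left these two primes open. This suggests the following.

\begin{que}
Does a single rule produce every exponent in (\ref{eqn:ord}) from congruences between Hauptmoduls? How much more of the monster do these congruences determine?
\end{que}

Our answer is to compare one Hauptmodul with several others at once. For a polynomial $F\in\ZZ[x_1,x_2,\dots]$ and $T\in\TT$ set $F(T):=F(c_1(T),c_2(T),\dots)$. For $S\subseteq\TT\setminus\{T\}$ define the \emph{congruence number}
\begin{gather}\label{eqn:N}
N(T;S):=\gcd\bigl\{F(T)\bigm| F\in\ZZ[x_1,x_2,\dots],\ F(T')=0\text{ for all }T'\in S\bigr\}.
\end{gather}
This is the largest $N$ such that every integral polynomial relation among coefficients that holds throughout $S$ also holds for $T$ modulo $N$. For $S=\{T'\}$ we have $\val_p(N(T;S))=\val_p(T-T')$, which is the quantity that appears in (\ref{eqn:DS}).

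Set $N(T):=N(T;\TT\setminus\{T\})$. Let $\TT_p$ consist of the members of $\TT$, other than $J_1$, that are invariant under $\G_0(p^k)$ for some $k$.

\begin{thm}\label{thm:ord}
For every prime $p$ we have
\begin{gather}\label{eqn:main}
\val_p(\#\MM)=\val_p\bigl(N(J_1;\TT_p)\bigr).
\end{gather}
Moreover, $\#\MM=N(J_1)$.
\end{thm}

The same rule applies to every conjugacy class. Write $C(g)$ for the centraliser of $g$ in $\MM$, and label classes as in \cite{Atlas}.

\begin{thm}\label{thm:cen}
For every $g\in\MM$ we have
\begin{gather}\label{eqn:cen}
N(T_g)=
\begin{cases}
162&\text{if $g$ has order $27$,}\\
\frac12\#C(g)&\text{if $g$ lies in $\mathrm{40CD}$, $\mathrm{44AB}$, $\mathrm{56BC}$, $\mathrm{88AB}$ or $\mathrm{104AB}$,}\\
\#C(g)&\text{otherwise.}
\end{cases}
\end{gather}
\end{thm}

In each of the six exceptional cases two classes share a Hauptmodul, and $N(T_g)$ is $\#\MM$ divided by the size of their union. We deduce Theorem \ref{thm:cen} from the following, which is our main result.

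\begin{thm}\label{thm:ring}
A virtual character of $\MM$ is a polynomial with integer coefficients in the head characters $H_n$ if and only if it is rational-valued and takes the same value on the two classes of elements of order $27$.
\end{thm}

\begin{rmk}
Theorem \ref{thm:ring} is a converse to the result of Atkin, Fong and Smith. The Hauptmoduls satisfy all the polynomial congruences that the character theory of $\MM$ requires, and they satisfy no others. Products cannot be dispensed with, since the ring has rank $171$ while the $H_n$ span a space of dimension $163$ (see \cite{CN}).
\end{rmk}

\begin{rmk}\label{rmk:DS}
For $p>3$ the right-hand side of (\ref{eqn:main}) splits as $\sum_{T\in\TT_p}\val_p(J_1-T)$, and this recovers (\ref{eqn:DS}) (see Remark \ref{rmk:split}). For $p=2$ our proof gives the closed form
\begin{gather}
\val_2(\#\MM)=\val_2(c_2(J_1))+\sum_{k=1}^5\val_2\bigl(c_1(J_1-J_{2^k+})\bigr)=11+12+16+4+2+1.
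\end{gather}
The inequality $\leq$ in (\ref{eqn:main}) comes from a classical argument of Blichfeldt \cite{Bli}, and is a bound of the kind found in \cite{Nor,CMT,Car}. Theorems \ref{thm:cen} and \ref{thm:ring} show that this type of bound is attained at every prime and every class.
\end{rmk}

\begin{rmk}
By Theorem \ref{thm:cen}, congruence numbers give the orders of other sporadic groups too. For example, $N(J_2)=2^{25}\#Co_1$, and $N(J_{p+})/p$ is the order of the baby monster, $Fi_{24}'$, $HN$, $He$ or $M_{12}$ according as $p=2,3,5,7$ or $11$.
\end{rmk}

In Section \ref{sec:pre} we record the data we need and reduce Theorem \ref{thm:ring} to a comparison of $p$-adic lattices. In Section \ref{sec:Frob} we bound the indices of these lattices from below, using a theorem of Frobenius. In Section \ref{sec:proof} we attain the bounds with explicit polynomials and prove the theorems. This last step is a finite verification, which can be done by hand from the tables given here. It uses the known centraliser orders, so we characterise these orders rather than compute them independently. The paper \cite{DS} also restates (\ref{eqn:DS}) in terms of supersingular elliptic curves, and we do not extend that formulation to $p=2,3$.

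\section{Preparations}\label{sec:pre}

\subsection{Classes and functions}\label{sec:data}
We use the following facts from \cite{CN} and \cite{Atlas}.

Each $T_g$ has integer coefficients. If $g$ has order $n$ then $\G_g$ has type $n|h+e,f,\dots$ for some $h$ dividing $\gcd(n,24)$. In particular, $\G_g$ contains $\G_0(nh)$, it contains $\G_0(L)$ only if $n$ divides $L$, and each of its elements is a scalar multiple of an integer matrix whose determinant divides $nh^2$. So $\TT_p$ consists of the $T_g$ with $g\neq 1$ of $p$-power order.

For $T\in\TT$ set $K_T:=\{g\in\MM\mid T_g=T\}$. In $148$ cases $K_T$ is a single class, which is rational. In $22$ cases it is the union of two Galois conjugate classes. In the remaining case it is the union of the rational classes 27A and 27B, whose centralisers have orders $486$ and $243$. We label $T$ by $K_T$, so that 23AB, for example, denotes $J_{23+}$. Of the $22$ Galois conjugate pairs, those whose odd parts lie in a rational class are exactly the five named in (\ref{eqn:cen}).

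Tables \ref{tab:small} and \ref{tab:large} reproduce the centraliser orders and the first five coefficients. We also need some values of $c_7$, again from \cite{CN}:
\begin{gather}\label{eqn:c7}
\begin{array}{c|ccccccccc}
T&\text{2B, 4A}&\text{4B}&\text{4C}&\text{4D, 8B}&\text{8C}&\text{8D, 8E, 16B}&\text{8F}&\text{16A}&\text{32B}\\\hline
c_7(T)&1881471&24703&-641&639&79&-1&15&47&7
\end{array}
\end{gather}
Finally, the series 12J, 24E and 24J are the eta quotients
\begin{gather}\label{eqn:c11}
\frac{\eta(6\tau)^4}{\eta(12\tau)^4},\qquad
\frac{\eta(12\tau)^8}{\eta(6\tau)^4\eta(24\tau)^4},\qquad
\frac{\eta(12\tau)^2}{\eta(24\tau)^2},
\qquad\text{with } c_{11}=6,\ 6,\ -2.
\end{gather}

{\scriptsize
\begin{longtable}{lll}
\caption{Centraliser orders and coefficients, for elements of order at most $7$.\label{tab:small}}\\
\toprule
$g$&$\#C(g)$&$c_1,\dots,c_5$\\
\midrule
1A&$\#\MM$&$196884,\ 21493760,\ 864299970,\ 20245856256,\ 333202640600$\\
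2A&$2^{42}3^{13}5^67^2\cdot11\cdot13\cdot17\cdot19\cdot23\cdot31\cdot47$&$4372,\ 96256,\ 1240002,\ 10698752,\ 74428120$\\
2B&$2^{46}3^95^47^2\cdot11\cdot13\cdot23$&$276,\ -2048,\ 11202,\ -49152,\ 184024$\\
3A&$2^{21}3^{17}5^27^3\cdot11\cdot13\cdot17\cdot23\cdot29$&$783,\ 8672,\ 65367,\ 371520,\ 1741655$\\
3B&$2^{14}3^{20}5^2\cdot7\cdot11\cdot13$&$54,\ -76,\ -243,\ 1188,\ -1384$\\
3C&$2^{15}3^{11}5^37^2\cdot13\cdot19\cdot31$&$0,\ 248,\ 0,\ 0,\ 4124$\\
4A&$2^{34}3^75^3\cdot7\cdot11\cdot23$&$276,\ 2048,\ 11202,\ 49152,\ 184024$\\
4B&$2^{27}3^65^27^2\cdot13\cdot17$&$52,\ 0,\ 834,\ 0,\ 4760$\\
4C&$2^{34}3^4\cdot5\cdot7$&$20,\ 0,\ -62,\ 0,\ 216$\\
4D&$2^{27}3^35^2\cdot7\cdot13$&$-12,\ 0,\ 66,\ 0,\ -232$\\
5A&$2^{14}3^65^7\cdot7\cdot11\cdot19$&$134,\ 760,\ 3345,\ 12256,\ 39350$\\
5B&$2^83^35^9\cdot7$&$9,\ 10,\ -30,\ 6,\ -25$\\
6A&$2^{19}3^{10}5^2\cdot7\cdot11\cdot13$&$79,\ 352,\ 1431,\ 4160,\ 13015$\\
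6B&$2^{14}3^85^2\cdot7\cdot11\cdot13$&$78,\ 364,\ 1365,\ 4380,\ 12520$\\
6C&$2^{21}3^8\cdot5\cdot7$&$15,\ -32,\ 87,\ -192,\ 343$\\
6D&$2^{14}3^{13}\cdot5$&$-2,\ 28,\ -27,\ -52,\ 136$\\
6E&$2^{14}3^9\cdot5$&$6,\ 4,\ -3,\ -12,\ -8$\\
6F&$2^{15}3^5\cdot5\cdot7$&$0,\ -8,\ 0,\ 0,\ 28$\\
7A&$2^{10}3^35^27^4\cdot17$&$51,\ 204,\ 681,\ 1956,\ 5135$\\
7B&$2^43^2\cdot5\cdot7^6$&$2,\ 8,\ -5,\ -4,\ -10$\\
\bottomrule
\end{longtable}

\setlength{\tabcolsep}{3pt}
\begin{longtable}{lrl|lrl|lrl}
\caption{Centraliser orders and coefficients, for elements of order at least $8$.\label{tab:large}}\\
\toprule
$g$&$\#C(g)$&$c_1,\dots,c_5$&$g$&$\#C(g)$&$c_1,\dots,c_5$&$g$&$\#C(g)$&$c_1,\dots,c_5$\\
\midrule
8A&792723456&$36,128,386,1024,2488$&8B&778567680&$12,0,66,0,232$&8C&143769600&$0,0,26,0,0$\\
8D&23592960&$-4,0,2,0,8$&8E&12582912&$4,0,2,0,-8$&8F&3096576&$0,0,-6,0,0$\\
9A&56687040&$27,86,243,594,1370$&9B&2834352&$0,5,0,0,-7$&10A&887040000&$22,56,177,352,870$\\
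10B&18432000&$6,-8,17,-32,54$&10C&12000000&$-3,6,2,2,-5$&10D&6048000&$21,62,162,378,819$\\
10E&480000&$1,2,2,-2,-1$&11A&1045440&$17,46,116,252,533$&12A&119439360&$15,32,87,192,343$\\
12B&22394880&$6,-4,-3,12,-8$&12C&17418240&$7,0,15,0,71$&12D&1161216&$0,8,0,0,28$\\
12E&884736&$-1,0,7,0,-9$&12F&483840&$6,0,21,0,56$&12G&373248&$-2,0,-3,0,8$\\
12H&276480&$14,36,85,180,360$&12I&82944&$2,0,1,0,0$&12J&23040&$0,0,0,0,-4$\\
13A&73008&$12,28,66,132,258$&13B&52728&$-1,2,1,2,-2$&14A&1128960&$11,20,57,92,207$\\
14B&150528&$3,-4,9,-12,15$&14C&35280&$10,24,51,100,190$&15A&2721600&$8,22,42,70,155$\\
15B&145800&$-1,4,-3,-2,11$&15C&10800&$9,19,42,78,146$&15D&9000&$0,-2,0,0,-1$\\
16A&12288&$4,0,10,0,24$&16B&8192&$0,0,2,0,0$&16C&8192&$8,16,34,64,112$\\
17A&2856&$7,14,29,50,92$&18A&34992&$-2,1,0,2,1$&18B&23328&$7,10,27,38,82$\\
18C&15552&$3,-2,3,-6,10$&18D&3888&$0,1,0,0,1$&18E&3888&$6,13,24,42,73$\\
19A&1140&$6,10,21,36,61$&20A&76800&$6,8,17,32,54$&20B&28800&$2,0,9,0,10$\\
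20C&24000&$1,-2,2,2,-1$&20D&19200&$-2,0,1,0,-2$&20E&1200&$3,0,6,0,13$\\
20F&960&$5,10,18,30,51$&21A&52920&$6,6,15,30,41$&21B&6174&$-1,-1,1,2,-1$\\
21C&3528&$0,3,0,0,8$&21D&504&$5,8,16,26,44$&22A&2640&$5,6,16,20,41$\\
22B&2112&$1,-2,4,-4,5$&23AB&552&$4,7,13,19,33$&24A&6912&$3,0,3,0,7$\\
24B&4608&$3,8,11,16,31$&24C&3456&$0,2,-1,-2,4$&24D&2304&$-1,0,-1,0,-1$\\
24E&1152&$0,0,0,0,4$&24F&864&$0,0,3,0,0$&24G&864&$0,0,-1,0,0$\\
24H&576&$2,0,5,0,8$&24I&384&$4,6,11,18,28$&24J&288&$0,0,0,0,0$\\
25A&250&$4,5,10,16,25$&26A&624&$4,4,10,12,26$&26B&312&$3,6,9,14,22$\\
27AB&486, 243&$3,5,9,12,20$&28A&4704&$3,0,1,0,7$&28B&2688&$3,4,9,12,15$\\
28C&896&$-1,0,1,0,-1$&28D&168&$2,0,3,0,6$&29A&87&$3,4,7,10,17$\\
30A&10800&$3,-1,0,0,0$&30B&7200&$4,2,6,10,15$&30C&2880&$0,-2,2,-2,3$\\
30D&1800&$3,4,5,10,15$&30E&360&$0,2,0,0,3$&30F&240&$3,3,8,8,16$\\
30G&240&$1,-1,2,-2,2$&31AB&186&$3,3,6,9,13$&32A&128&$2,4,6,8,12$\\
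32B&128&$2,0,2,0,4$&33A&594&$-1,1,-1,0,2$&33B&396&$2,4,5,6,14$\\
34A&136&$3,2,5,6,12$&35A&2100&$1,4,6,6,10$&35B&70&$2,3,5,6,10$\\
36A&1296&$3,2,3,6,10$&36B&648&$0,-1,0,0,1$&36C&216&$1,0,3,0,2$\\
36D&72&$2,3,4,6,9$&38A&76&$2,2,5,4,9$&39A&702&$3,1,3,6,6$\\
39B&117&$0,1,0,0,3$&39CD&78&$2,2,4,5,7$&40A&400&$0,0,1,0,0$\\
40B&320&$2,0,1,0,2$&40CD&80&$1,0,2,0,3$&41A&41&$2,2,3,4,7$\\
42A&504&$2,2,3,2,9$&42B&504&$1,0,0,-2,4$&42C&168&$0,-1,0,0,0$\\
42D&126&$1,3,3,4,7$&44AB&352&$1,2,4,4,5$&45A&135&$2,1,3,4,5$\\
46AB&184&$0,-1,1,-1,1$&46CD&92&$2,1,3,3,5$&47AB&94&$1,2,3,3,5$\\
48A&96&$1,0,1,0,3$&50A&50&$2,1,2,2,5$&51A&51&$1,2,2,2,5$\\
52A&104&$0,0,2,0,2$&52B&52&$1,0,1,0,2$&54A&54&$1,1,3,2,4$\\
55A&110&$2,1,1,2,3$&56A&112&$1,2,1,2,3$&56BC&56&$0,0,1,0,0$\\
57A&57&$0,1,0,0,1$&59AB&59&$1,1,2,2,3$&60A&360&$2,0,0,0,1$\\
60B&240&$0,2,2,2,3$&60C&120&$1,1,2,2,2$&60D&120&$-1,1,0,0,0$\\
60E&60&$1,0,1,0,1$&60F&60&$0,0,0,0,1$&62AB&62&$1,1,2,1,3$\\
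66A&132&$2,0,1,2,2$&66B&66&$1,1,1,2,2$&68A&68&$1,0,1,0,0$\\
69AB&69&$1,1,1,1,3$&70A&140&$1,0,2,2,2$&70B&70&$0,-1,1,0,0$\\
71AB&71&$1,1,1,1,2$&78A&78&$1,1,1,0,2$&78BC&78&$0,0,0,-1,1$\\
84A&84&$0,0,1,0,1$&84B&84&$-1,0,0,0,0$&84C&84&$0,1,0,0,0$\\
87AB&87&$0,1,1,1,2$&88AB&88&$1,0,0,0,1$&92AB&92&$0,1,1,1,1$\\
93AB&93&$0,0,0,0,1$&94AB&94&$1,0,1,1,1$&95AB&95&$1,0,1,1,1$\\
104AB&104&$0,0,0,0,0$&105A&105&$1,1,0,0,1$&110A&110&$0,1,1,0,1$\\
119AB&119&$0,0,1,1,1$&&&&&&\\
\bottomrule
\end{longtable}
}

When a prime $p$ is fixed we write $g'$ for the $p$-regular part of $g\in\MM$. Recall (see \cite[\S~11.4]{Ser}) that for a prime ideal $\mathfrak p$ of the algebraic integers above $p$,
\begin{gather}\label{eqn:Brauer}
\chi(g_1)\equiv\chi(g_2)\bmod\mathfrak p\ \text{ for all characters }\chi
\quad\Longleftrightarrow\quad g_1'\text{ and }g_2'\text{ are conjugate.}
\end{gather}
Let $m(T_g)$ denote the right-hand side of (\ref{eqn:cen}). It has the following meaning.

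\begin{lem}\label{lem:m}
For $T\in\TT$, the least positive integer $N$ such that $N$ times the indicator function of $K_T$ is a virtual character is $m(T)$.
\end{lem}
\begin{proof}
The condition is that $N\sum_{g\in K_T}\chi(g)/\#\MM$ be an integer for every irreducible $\chi$. If $K_T$ is the class of $g$ then this number is $N\chi(g)/\#C(g)$ with $\chi(g)\in\ZZ$, so the least $N$ is $\#C(g)$.

Suppose that $K_T$ consists of the Galois conjugate classes of $g_1$ and $g_2$. The number is then $Nt_\chi/\#C(g_1)$, where $t_\chi=\chi(g_1)+\chi(g_2)\in\ZZ$. The trivial character has $t_\chi=2$. By (\ref{eqn:Brauer}) with $p=2$, all the $t_\chi$ are even exactly when $g_1$ and $g_2$ have conjugate odd parts, that is, when the odd part of $g_1$ is rational. In those five cases the least $N$ is $\frac12\#C(g_1)$, and otherwise it is $\#C(g_1)$.

For 27AB the number is $N(\alpha+2\beta)/486$, where $\alpha$ and $\beta$ are the values of $\chi$ on 27A and 27B. We have $\alpha\equiv\beta\bmod 3$ by (\ref{eqn:Brauer}), and $\alpha+2\beta=3$ for the trivial character. So the least $N$ is $162$.
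\end{proof}

\subsection{Localisation}\label{sec:loc}
Call a congruence class of $\TT$ modulo $p$ a \emph{$p$-section}. Our next result shows that the $p$-sections can be read off from the power maps of $\MM$.

\begin{lem}\label{lem:sep}
For $p$ prime and $g_1,g_2\in\MM$, we have $T_{g_1}\equiv T_{g_2}\bmod p$ if and only if $T_{g_1'}=T_{g_2'}$.
\end{lem}
\begin{proof}
We have $T_g\equiv T_{g'}\bmod p$ by (\ref{eqn:Brauer}). So it suffices to show that if $x$ and $y$ are $p$-regular and $T_x\equiv T_y\bmod p$, then $T_x=T_y$.

Choose $L\geq3$ coprime to $p$ such that $T_x$ and $T_y$ are both $\G_0(L)$-invariant. The function $f=(T_x-T_y)/p$ has integer coefficients. By the $q$-expansion principle \cite[\S~1.6]{Kat}, applied to $f\Delta^k$ for large $k$, the expansion of $f(\gamma\tau)$ has coefficients in $\ZZ[\frac1L,e^{2\pi i/L}]$ for every $\gamma\in\mathrm{SL}_2(\ZZ)$. Hence the polar parts of $T_x(\gamma\tau)$ and $T_y(\gamma\tau)$ are congruent modulo $\mathfrak p$.

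The polar part of $T_x(\gamma\tau)$ is zero unless $\sigma\gamma$ fixes $\infty$ for some $\sigma\in\G_x$. In that case scale $\sigma$ to be an integer matrix with determinant coprime to $p$, and write $\sigma\gamma=\left(\begin{smallmatrix}r&s\\0&t\end{smallmatrix}\right)$. Then $T_x(\gamma\tau)=T_x(\frac{r\tau+s}{t})$ has polar part $e^{-2\pi is/t}q^{-r/t}$, and $t$ is coprime to $p$. The same applies to $T_y$.

Roots of unity of order coprime to $p$ are non-zero and distinct modulo $\mathfrak p$, so the two polar parts are equal. Thus $f$ has no pole at any cusp, and is constant. It vanishes at $\infty$, so $T_x=T_y$.
\end{proof}

Let $S$ be a $p$-section. For each $T'\in\TT\setminus S$ choose $n$ such that $c_n(T')$ is not congruent modulo $p$ to the $n$-th coefficients of the members of $S$. Let $E_S$ be the product of the resulting polynomials $x_n-c_n(T')$. Then
\begin{gather}\label{eqn:ES}
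E_S(T)=0\ \text{ for }T\notin S,\qquad \val_p(E_S(T))=0\ \text{ for }T\in S.
\end{gather}

Let $A$ be the ring of virtual characters of $\MM$ that are constant on each $K_T$. By \S~\ref{sec:data}, these are exactly the rational-valued virtual characters that agree on 27A and 27B. We regard $A$ as a subring of $\ZZ^{\TT}$. Let $R\subseteq A$ be the subring generated by the $H_n$. It consists of the functions $T\mapsto F(T)$, and Theorem \ref{thm:ring} asserts that $R=A$.

For a $p$-section $S$ let $R(S)\subseteq A(S)\subseteq\ZZ_p^S$ be the $\ZZ_p$-spans of the restrictions of $R$ and $A$ to $S$. They have finite index in $\ZZ_p^S$, because $R$ is a ring that separates points. For a lattice $\Lambda$ of finite index in $\ZZ_p^S$ set $\ind\Lambda:=\val_p([\ZZ_p^S:\Lambda])$. This is the valuation of the determinant of any basis of $\Lambda$.

\begin{lem}\label{lem:loc}
If $\ind R(S)\leq\ind A(S)$ for every prime $p$ and every $p$-section $S$ with $\#S>1$, then $R=A$.
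\end{lem}
\begin{proof}
The hypothesis gives $R(S)=A(S)$, and this also holds when $\#S=1$ because $1\in R$. By (\ref{eqn:ES}), the powers $E_S^{(p-1)p^k}$ converge in $\ZZ_p^{\TT}$ to the indicator function of $S$. This function therefore lies in $R\otimes\ZZ_p$, and so
\begin{gather}
R\otimes\ZZ_p=\bigoplus_SR(S)=\bigoplus_SA(S)\supseteq A\otimes\ZZ_p.
\end{gather}
As this holds for every $p$, the finitely generated group $A/R$ is trivial.
\end{proof}

\section{Application of Frobenius' Theorem}\label{sec:Frob}

Fix a prime $p$ and a $p$-section $S$. Choose a $p$-regular $x\in\MM$ with $T_x\in S$, taking $x$ in 27A if it has order $27$. Let $X$ be the set of $g\in\MM$ such that $g'$ is conjugate to $x$.

We use the following theorem of Frobenius (see \cite[\S~11.2, Thm.~23]{Ser}). If $\varphi$ is an integer-valued class function on a finite group $G$ and $n$ divides $\#G$, then $g\mapsto\frac{\#G}{n}\varphi(g^n)$ is a linear combination of characters whose coefficients are algebraic integers. Take $n=p^{\val_p(\#\MM)}$, and let $\varphi$ be the indicator function of the class of $x^n$. Then $\varphi(g^n)$ is the indicator function of $X$. We conclude that
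\begin{gather}\label{eqn:Frob}
\frac1{\#\MM}\sum_{g\in X}\psi(g)\ \text{ is $p$-integral, for every virtual character $\psi$ of $\MM$.}
\end{gather}
This leads us to define a bilinear form on $\QQ_p^S$ by
\begin{gather}\label{eqn:form}
\langle f_1,f_2\rangle:=\sum_{T\in S}\mu(T)f_1(T)f_2(T),\qquad \mu(T):=\frac{\#(K_T\cap X)}{\#\MM}.
\end{gather}
Also set $\sigma(S):=\sum_{T\in S}\val_p(m(T))$.

\begin{pro}\label{pro:dual}
We have $2\ind A(S)\geq\sigma(S)$, with equality only if $A(S)$ is self-dual with respect to (\ref{eqn:form}).
\end{pro}
\begin{proof}
We first check that $\val_p(\mu(T))=-\val_p(m(T))$ for $T=T_g\in S$. By Lemma \ref{lem:sep} we have $T_{g'}=T_x$. So either $g'$ is conjugate to a generator of $\langle x\rangle$, or $g'$ lies in 27B. In the first case some generator of $\langle g\rangle$ lies in $X$. In the second case $g=g'$, since $C(g')$ is a $3$-group and $p\neq3$, and so $T=T_x$. Either way $K_T\cap X$ contains at least one class.

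For 27AB we get $\mu(T)=\frac1{162}$ if $p=3$, and $\mu(T)=\frac1{486}$ otherwise. For every other $T$, the number $\mu(T)$ is $1/\#C(g)$ or $2/\#C(g)$. The factor $2$ matters only for $p=2$, and then it occurs exactly when $K_T$ consists of two classes with conjugate odd parts. These are the five pairs in (\ref{eqn:cen}), so the check is complete.

It follows that the Gram determinant of $A(S)$ has valuation $2\ind A(S)-\sigma(S)$. The form takes values in $\ZZ_p$ on $A(S)$, by (\ref{eqn:Frob}) with $\psi=f_1f_2$. So this valuation is non-negative, and it is zero only if $A(S)$ is self-dual.
\end{proof}

For two sections we need a little more.

\begin{pro}\label{pro:p3}
If $p=3$ and $S$ contains $\mathrm{1A}$, then $A(S)$ is not self-dual.
\end{pro}
\begin{proof}
Here $X$ is the set of elements of $3$-power order, all of which are rational. Let $\chi$ be an irreducible character, with values $\alpha_\chi$ and $\beta_\chi$ on 27A and 27B. Define $\tilde\chi\in\QQ_3^S$ to be $(\alpha_\chi+2\beta_\chi)/3$ at 27AB, and by $\tilde\chi(T_g)=\chi(g)$ elsewhere. For $f\in A$ we have $\langle\tilde\chi,f\rangle=\frac1{\#\MM}\sum_{g\in X}\chi(g)f(g)$, which lies in $\ZZ_3$ by (\ref{eqn:Frob}).

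Suppose that $A(S)$ is self-dual. Then $\tilde\chi\in A(S)$, so $\langle\tilde\chi,\tilde\chi\rangle\in\ZZ_3$. Using (\ref{eqn:Frob}) again, we find that
\begin{gather}
\frac1{\#\MM}\sum_{g\in X}\chi(g)^2-\langle\tilde\chi,\tilde\chi\rangle
=\frac{\alpha_\chi^2}{486}+\frac{\beta_\chi^2}{243}-\frac{(\alpha_\chi+2\beta_\chi)^2}{1458}
=\frac{(\alpha_\chi-\beta_\chi)^2}{729}
\end{gather}
lies in $\ZZ_3$. Thus $27$ divides every $\alpha_\chi-\beta_\chi$. Column orthogonality gives
\begin{gather}
\sum_\chi(\alpha_\chi-\beta_\chi)^2=486+243=27^2,\qquad\sum_\chi\chi(1)(\alpha_\chi-\beta_\chi)=0.
\end{gather}
By the first identity exactly one $\alpha_\chi-\beta_\chi$ is non-zero, and this contradicts the second.
\end{proof}

\begin{pro}\label{pro:p2}
If $p=2$ and $S$ contains $\mathrm{11A}$, then $A(S)$ is not self-dual.
\end{pro}
\begin{proof}
Here $C(x)=\langle x\rangle\times M_{12}$ (see \cite{Atlas}). Let $Q$ be a Sylow $2$-subgroup of $M_{11}<M_{12}$. It is semidihedral of order $16$, and has four elements of order $8$. For $f\in A$ the rational number $\frac1{16}\sum_{u\in Q}f(xu)$ is an algebraic integer, as we see by decomposing $f$ into irreducible characters of $\langle x\rangle\times Q$. This number is $\langle\phi,f\rangle$, where
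\begin{gather}
\phi(T):=\frac{\#\{u\in Q\mid T_{xu}=T\}}{16\,\mu(T)}.
\end{gather}
So $\phi$ lies in the dual of $A(S)$. Its value at 88AB is $4\cdot44/16=11$, and its value at 11A is $1045440/16=65340$. Every element of $A(S)$ is constant modulo $2$ by (\ref{eqn:Brauer}), so $\phi\notin A(S)$.
\end{proof}

The sections in Propositions \ref{pro:p3} and \ref{pro:p2} have $\sigma(S)=94$ and $\sigma(S)=22$, respectively. Define
\begin{gather}\label{eqn:delta}
\delta(S):=
\begin{cases}
48&\text{if $p=3$ and $S$ contains 1A,}\\
12&\text{if $p=2$ and $S$ contains 11A,}\\
\lceil\sigma(S)/2\rceil&\text{otherwise.}
\end{cases}
\end{gather}
Then the three propositions together show that every $p$-section satisfies
\begin{gather}\label{eqn:lower}
\ind A(S)\geq\delta(S).
\end{gather}

\section{Proofs of Theorems \ref{thm:ord}, \ref{thm:cen} and \ref{thm:ring}}\label{sec:proof}

We first show that polynomials in the head characters attain the bound (\ref{eqn:lower}). In this section we abbreviate
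\begin{gather}
(a,b,c,d,e):=(x_1,x_2,x_3,x_4,x_5),\qquad [r_1,\dots,r_k]:=(a-r_1)\cdots(a-r_k).
\end{gather}

\begin{pro}\label{pro:upper}
For every prime $p$ and every $p$-section $S$ with $\#S>1$ we have $\ind R(S)\leq\delta(S)$.
\end{pro}
\begin{proof}
By Lemma \ref{lem:sep} and the power maps in \cite{Atlas}, the sections in question are those of Tables \ref{tab:van} and \ref{tab:tri}. Each class of order divisible by $p$ occurs exactly once in the rows for $p$. The values of $\delta(S)$ shown there come from (\ref{eqn:delta}) and Tables \ref{tab:small} and \ref{tab:large}.

Let $s=\#S$. It suffices to find polynomials $F_1,\dots,F_s$ such that the determinant of $(F_i(T))_{i\leq s,\,T\in S}$ has valuation $\delta(S)$.

For a section in Table \ref{tab:van} we take $F_i=x_n^{i-1}$, where $n$ is the subscript shown, and $n=1$ if there is none. This gives a Vandermonde determinant, with valuation
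\begin{gather}\label{eqn:van}
\sum_{\{T,T'\}\subseteq S,\ T\neq T'}\val_p\bigl(c_n(T)-c_n(T')\bigr).
\end{gather}
In each case Tables \ref{tab:small} and \ref{tab:large} show that (\ref{eqn:van}) is $\delta(S)$. For example, on the $3$-section (4B 12C 12G 36C) the values of $c_1$ are $52,7,-2,1$. Their differences are $45,54,51,9,6,-3$, so (\ref{eqn:van}) is $10$, while $\sigma(S)=6+5+6+3=20$.

For a section in Table \ref{tab:tri} we list entries of the form ``$\lambda_i$: $F_i$ $(\nu_i)$''. Here $\lambda_i$ is evaluation at the named member of $S$, except that a label such as 2B+4A denotes the sum of two evaluations. In every row the $\lambda_i$ form a basis of the dual of $\ZZ^S$, so our determinant is $\pm\det(\lambda_j(F_i))$. The first entry has $F_1=1$, and we give only its label. Substituting from Tables \ref{tab:small} and \ref{tab:large}, and from (\ref{eqn:c7}) and (\ref{eqn:c11}), we find that
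\begin{gather}\label{eqn:tri}
\lambda_j(F_i)=0\ \text{ for }j<i,\qquad \val_p(\lambda_i(F_i))=\nu_i.
\end{gather}
So the matrix is triangular, and its determinant has valuation $\sum_i\nu_i$. In each row this sum is $\delta(S)$.

We record the longer substitutions. In the $2$-section of 1A the auxiliary polynomials $P,Q,U,W$ vanish at 16B, 32B, 8E, 8D and 8F, and take the following further values.
\begin{gather*}
\begin{array}{c|rrrrrrr}
&\text{8C}&\text{16A}&\text{8B}&\text{4D}&\text{4C}&\text{4B}&\text{2B, 4A}\\\hline
P&2^7&2^5&2^9&2^{10}&-2^{10}&21\cdot2^{10}&1679\cdot2^{10}\\
Q&0&0&3\cdot2^{10}&-3\cdot2^{10}&7\cdot2^{10}&641\cdot2^{10}&118551\cdot2^{10}\\
U&0&0&0&9\cdot2^{11}&-17\cdot2^{11}&373\cdot2^{11}&291999\cdot2^{11}\\
W&0&0&0&0&3\cdot2^{12}&3\cdot2^{13}&3003\cdot2^{12}
\end{array}
\end{gather*}
Hence $3(a+12)U-(195a-4172)W$ vanishes at 4D, 4C and 4B, and equals $-44823\cdot2^{21}$ at both 2B and 4A.

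In the $2$-section of 3B, the values of $P$ at 6D, 3B and 6B are $2^8$ times $3$, $138$ and $-423$. The values of $Q$ at 3B and 6B are $2^{11}$ times $-193341$ and $4730229$.

In the $3$-section of 1A, the values of $P$ at 27AB and 1A are $540$ and $416\cdot3^{19}$. In the $3$-section of 2A, the last polynomial equals $179\cdot3^{13}$ at 2A. In the $3$-section of 2B, the values of $P$ at 6B and 2B are $3920\cdot3^6$ and $62600\cdot3^7$.
\end{proof}

{\footnotesize
\begin{longtable}{ccL}
\caption{Sections for which the powers of one coefficient suffice.\label{tab:van}}\\
\toprule
$p$&$\delta(S)$&$S$\\
\midrule
2&1&(21B~42D), (25A~50A), (27AB~54A), (31AB~62AB), (33A~66B), (35B~70B), (39A~78A), (39CD~78BC), (47AB~94AB)$_2$, (55A~110A)\\
&2&(19A~38A), (33B~66A)$_2$, (35A~70A)$_2$\\
&4&(13B~26B~52B), (15B~30D~60E), (15D~30E~60F)$_2$, (17A~34A~68A), (21A~42A~84A), (21C~42C~84C)$_2$, (21D~42B~84B)\\
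\midrule
3&1&(8E~24I)$_2$, (10C~30F), (10E~30G)$_2$, (13B~39CD), (14B~42C), (16A~48A), (17A~51A), (19A~57A), (20A~60B), (20C~60C)$_2$, (20D~60E), (20E~60F), (20F~60D), (22A~66A), (22B~66B)$_2$, (23AB~69AB), (26A~78A), (26B~78BC), (28A~84A), (28B~84C), (28D~84B), (29A~87AB), (31AB~93AB), (35A~105A)$_2$\\
&2&(10A~30B), (14A~42A), (20B~60A)$_3$\\
&3&(7B~21B~21D), (8C~24G)$_3$, (8D~24D~24H), (10B~30C~30D), (14C~42B~42D)$_2$\\
&4&(4D~12F~12J), (5B~15C~15D)$_2$, (7A~21A~21C), (8A~24B~24C), (8B~24A~24E), (8F~24F~24J)$_3$, (10D~30A~30E), (11A~33A~33B), (13A~39A~39B)\\
&10&(4B~12C~12G~36C), (5A~15A~15B~45A)\\
\midrule
5&1&(4C~20F), (6C~30C), (6D~30F), (6E~30G), (6F~30E)$_2$, (7B~35B)$_2$, (8B~40B), (8D~40CD), (9A~45A)$_2$, (11A~55A), (12A~60B), (12B~60C), (12C~60A), (12F~60E), (12H~60D), (12J~60F)$_5$, (14A~70A), (14C~70B), (19A~95AB), (21A~105A), (22A~110A)\\
&2&(3A~15A), (4B~20B), (6A~30B), (7A~35A), (8C~40A)$_3$\\
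&3&(3B~15B~15C), (3C~15D)$_2$, (4D~20D~20E), (6B~30A~30D)$_2$\\
&4&(4A~20A~20C)\\
&7&(2B~10B~10D~10E)\\
&14&(1A~5A~5B~25A)\\
\midrule
7&1&(3B~21D)$_2$, (4A~28B), (4C~28C), (4D~28D), (5A~35A), (5B~35B), (6A~42A), (6B~42B), (6C~42D), (6F~42C)$_2$, (8A~56A), (8F~56BC)$_3$, (10A~70A), (10D~70B), (12C~84A), (12D~84C)$_2$, (12F~84B), (15A~105A), (17A~119AB)\\
&2&(2A~14A), (3C~21C)$_2$, (4B~28A)\\
&3&(2B~14B~14C)\\
&4&(3A~21A~21B)\\
&8&(1A~7A~7B)\\
\midrule
11&1&(2A~22A), (2B~22B), (3A~33B), (3B~33A), (4A~44AB), (5A~55A), (6A~66A), (6B~66B), (8B~88AB), (10A~110A)\\
&2&(1A~11A)\\
\midrule
13&1&(2A~26A), (2B~26B), (3A~39A), (3B~39CD), (3C~39B)$_2$, (4B~52A), (4D~52B), (6A~78A), (6B~78BC), (8C~104AB)$_3$\\
&4&(1A~13A~13B)\\
\midrule
17&1&(1A~17A), (2A~34A), (3A~51A), (4B~68A), (7A~119AB)\\
19&1&(1A~19A), (2A~38A), (3C~57A)$_2$, (5A~95AB)\\
23&1&(1A~23AB), (2A~46CD), (2B~46AB), (3A~69AB), (4A~92AB)\\
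29&1&(1A~29A), (3A~87AB)\\
31&1&(1A~31AB), (2A~62AB), (3C~93AB)$_2$\\
41&1&(1A~41A)\\
47&1&(1A~47AB), (2A~94AB)\\
59&1&(1A~59AB)\\
71&1&(1A~71AB)\\
\bottomrule
\end{longtable}

\begin{longtable}{ccL}
\caption{The remaining sections. The names $P,Q,U,W$ are local to each row.\label{tab:tri}}\\
\toprule
$p$&$\delta(S)$&$\lambda_i$: $F_i$ $(\nu_i)$\\
\midrule
2&209&16B; \E{32B}{a}{1}; \E{8E}{[0,2]}{3}; \E{8D}{[0,2,4]}{6}; \E{8F}{c-2}{3}; \E{8C}{P=x_7-e+2c-2a-3}{7}; \E{16A}{a(c-2)}{5}; \E{8B}{Q=(c-2)(c+2a+6)-6P}{10}; \E{4D}{U=(c-2)[0,4]-2Q}{11}; \E{4C}{W=a^3-4a-3ac+3e}{12}; \E{4B}{[20]W}{18}; \E{2B+4A}{3(a+12)U-(195a-4172)W}{22}; \E{32A}{b}{2}; \E{16C}{b[2]}{5}; \E{8A}{b[2,8]}{10}; \E{4A}{b[2,8,36]}{18}; \E{2A}{b[2,8,36,276]}{30}; \E{1A}{b[2,8,36,276,4372]}{46}\\
\midrule
2&66&24D; \E{48A}{a+1}{1}; \E{24A}{[-1,1]}{3}; \E{12E}{c-a}{3}; \E{12C}{(a+1)(c-a)}{6}; \E{6C+12A}{(a+1)(3c-a^2+a-3)}{9}; \E{24B}{b}{3}; \E{12A}{b[3]}{7}; \E{6A}{b[3,15]}{13}; \E{3A}{b[3,15,79]}{21}\\
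\midrule
2&68&24G; \E{12I}{a}{1}; \E{24F}{c-a+1}{2}; \E{24H}{a(c-a+1)}{3}; \E{12G}{[0,2]}{3}; \E{12F}{[-2,0,2]}{6}; \E{6E+12B}{b^2}{5}; \E{24C}{b}{1}; \E{24I}{ab}{3}; \E{6E}{b[0,4]}{4}; \E{12H}{b[0,4,6]}{7}; \E{6D}{P=(a-2)d+(2a-c-3)b}{8}; \E{3B}{Q=b[0,4,6,14]-56P}{11}; \E{6B}{[54]Q}{14}\\
\midrule
2&31&24J; \E{24E}{e}{2}; \E{12J}{x_{11}-2e+2}{4}; \E{12D}{b}{3}; \E{6F}{b(b-8)}{7}; \E{3C}{b(b^2-64)}{15}\\
\midrule
2&37&40A; \E{40B}{a}{1}; \E{20D}{[0,2]}{3}; \E{20B}{c-1}{3}; \E{10B+20A}{e-c-a+1}{6}; \E{20A}{b}{3}; \E{10A}{b[6]}{7}; \E{5A}{b[6,22]}{14}\\
\midrule
2&26&40CD; \E{20E}{a-1}{1}; \E{10E}{b}{1}; \E{20C}{b(b-2)}{3}; \E{20F}{c-2a}{3}; \E{10C}{a^2-2a-c+3}{4}; \E{5B}{P=2a^2+6a+b-7c+d+6}{6}; \E{10D}{[9]P}{8}\\
\midrule
2&26&28C; \E{56A}{a+1}{1}; \E{28A}{b-a-1}{2}; \E{28B}{c-1}{3}; \E{14B}{d-c-b+1}{4}; \E{14A}{[-1,1,3]}{6}; \E{7A}{[-1,1,3,11]}{10}\\
\midrule
2&7&56BC; \E{28D}{a}{1}; \E{7B}{d}{2}; \E{14C}{[0,2]}{4}\\
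\midrule
2&12&36C; \E{36A}{a-1}{1}; \E{18C}{b-a+1}{2}; \E{18B}{[1,3]}{3}; \E{9A}{[1,3,7]}{6}\\
\midrule
2&11&18D; \E{36B}{b-1}{1}; \E{9B}{b^2-1}{3}; \E{18A}{a}{1}; \E{36D}{c}{2}; \E{18E}{ab-a-c}{4}\\
\midrule
2&12&88AB; \E{44AB}{b}{1}; \E{22B}{b(b-2)}{3}; \E{22A}{a-1}{2}; \E{11A}{[1,5]}{6}\\
\midrule
2&7&104AB; \E{52A}{c}{1}; \E{26A}{a}{2}; \E{13A}{b-a}{4}\\
\midrule
2&12&60A; \E{60B}{a-2}{1}; \E{30C}{a+b-2}{2}; \E{30B}{[0,2]}{3}; \E{15A}{[0,2,4]}{6}\\
\midrule
2&11&30G; \E{60C}{b+1}{1}; \E{30A}{a-1}{1}; \E{60D}{a+c-3}{2}; \E{30F}{b^2-1}{3}; \E{15C}{ab-b-c+2}{4}\\
\midrule
2&5&92AB; \E{46AB}{b-1}{1}; \E{46CD}{a}{1}; \E{23AB}{[0,2]}{3}\\
\midrule
3&48&9B; \E{3C}{b-5}{5}; \E{9A}{a}{3}; \E{3B}{[0,27]}{6}; \E{3A}{d-22a}{11}; \E{27AB}{P=2e-9d-34b+198a+184}{3}; \E{1A}{[3]P}{20}\\
\midrule
3&26&18A; \E{54A}{a+2}{1}; \E{18B}{b-1}{2}; \E{6D}{P=c-2b-a}{4}; \E{6A}{Q=d-2c+2a+2}{6}; \E{2A}{(a-7)(b-1)-3P-16Q}{13}\\
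\midrule
3&27&18D; \E{18C}{a}{1}; \E{6E}{a+b-1}{2}; \E{6F}{b+c-1}{2}; \E{18E}{d+2a}{3}; \E{6C}{[0,3,6]}{4}; \E{6B}{P=7[0,3,6]-20(e-2d+3b-4a-4)}{6}; \E{2B}{[78]P}{9}\\
\midrule
3&16&36B; \E{36A}{a}{1}; \E{12B}{a-b-1}{2}; \E{12D}{c-b-1}{2}; \E{12A}{[0,3,6]}{4}; \E{4A}{[0,3,6,15]}{7}\\
\midrule
3&8&12I; \E{36D}{b}{1}; \E{12E}{a-2}{1}; \E{12H}{[-1,2]}{2}; \E{4C}{[-1,2,14]}{4}\\
\midrule
5&9&10C; \E{50A}{a+3}{1}; \E{10A}{a+b-3}{2}; \E{2A}{(a-2)(b-2a-12)}{6}\\
\bottomrule
\end{longtable}
}

The theorems now follow. The first needs neither Section \ref{sec:Frob} nor Proposition \ref{pro:upper}, and we prove it directly.

\begin{proof}[Proof of Theorem \ref{thm:ord}]
Suppose that $F$ vanishes on $\TT_p$, and let $Y$ be a Sylow $p$-subgroup of $\MM$. The virtual character $g\mapsto F(T_g)$ vanishes on $Y\setminus\{1\}$, so its inner product with the trivial character of $Y$ is $F(J_1)/\#Y$. This is an integer, and therefore $\val_p(\#\MM)\leq\val_p(N(J_1;\TT_p))$.

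For the reverse inequality we give a polynomial $G_p$ that vanishes on $\TT_p$ and has $\val_p(G_p(J_1))=\val_p(\#\MM)$.

For $p=2$, the only members of $\TT_2$ with $c_2\neq0$ are 2A, 2B, 4A, 8A, 16C and 32A. So $G_2:=b\,[4372,276,36,8,2]$ vanishes on $\TT_2$. Its value at $J_1$ is
\begin{gather}
21493760\cdot192512\cdot196608\cdot196848\cdot196876\cdot196882,
\end{gather}
which has valuation $11+12+16+4+2+1=46$.

For $p=3$, the polynomial $P=2e-9d-34b+198a+184$ vanishes at 3A, 3B, 3C, 9A and 9B. So $G_3:=(a-3)P$ vanishes on $\TT_3$. Its value at $J_1$ is $196881\cdot416\cdot3^{19}$, which has valuation $20$.

For $p>3$ take $G_p:=\prod_{T\in\TT_p}(a-c_1(T))$. The valuation of $G_p(J_1)$ is $3+5+1$ for $p=5$, is $2+4$ for $p=7$, is $2$ for $p=11$, and is $1+2$ for $p=13$. It is $1$ for the other primes in (\ref{eqn:ord}). For all remaining primes $\TT_p$ is empty and $G_p=1$. This proves (\ref{eqn:main}).

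Finally, each $N(J_1;\TT_p)$ divides $N(J_1)$, so $\#\MM$ divides $N(J_1)$. By Lemma \ref{lem:sep}, the $p$-section of $J_1$ is $S=\TT_p\cup\{J_1\}$. By (\ref{eqn:ES}), the polynomial $E_SG_p$ vanishes on $\TT\setminus\{J_1\}$, and its value at $J_1$ has valuation $\val_p(\#\MM)$. As $p$ is arbitrary, $N(J_1)=\#\MM$.
\end{proof}

\begin{rmk}\label{rmk:split}
Multiplying linear factors shows that $\val_p(N(T;S))\leq\sum_{T'\in S}\val_p(T-T')$ always. For $p>3$ we therefore have
\begin{gather}
\val_p(\#\MM)\leq\sum_{T\in\TT_p}\val_p(J_1-T)\leq\val_p(G_p(J_1))=\val_p(\#\MM).
\end{gather}
This is (\ref{eqn:DS}), except that for $p=5$ the function $J_{25+}$ takes the place of $J_{25}$. The change does not affect the sum, because $J_{25+}\equiv J_{25}\bmod5$ and $\val_5(c_1(J_1-J_{25}))=1$ (see \cite[\S~2.1]{DS}).
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Let $S$ be a $p$-section with $\#S>1$. Proposition \ref{pro:upper} and (\ref{eqn:lower}) give $\ind R(S)\leq\delta(S)\leq\ind A(S)$. Hence $R=A$ by Lemma \ref{lem:loc}.
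\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cen}]
The set of values in (\ref{eqn:N}) is an ideal of $\ZZ$. So $N(T)$ is the least positive integer $N$ such that $N$ times the indicator function of $K_T$ lies in $R$. Since $R=A$, this is the least $N$ for which that function is a virtual character. By Lemma \ref{lem:m} it equals $m(T)$.
\end{proof}

\end{document}
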